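# A short proof and a correction of self-normalized Cramér type moderate deviations for martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Shao stated a two-sided bound for the relative error of the normal approximation to a self-normalized martingale whose conditional variance is exponentially concentrated. We show by an example that the lower half of this bound is false in part of the stated range, because a term $x^4\delta_n^2$ is missing. We give a short, self-contained proof of the upper half as stated and of the lower half with this term added, both with smaller remaining error terms. The proof absorbs the random normalizer into the increments. After that, one change of measure and one Lindeberg computation suffice.

**Keywords:** Martingales; self-normalized sums; Cramér type moderate deviations; conjugate measure

**MSC:** Primary 60G42, 60F10; Secondary 60F05

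## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. centered random variables with variance $\sigma^2>0$, and let $S_n=X_1+\dots+X_n$. Cramér [2] proved that, under an exponential moment condition, $\mathbf P(S_n\ge x\sigma\sqrt n)$ is equivalent to the normal tail $1-\Phi(x)$ uniformly for $0\le x=o(n^{1/6})$. Martingale versions can be found in Grama and Haeusler [8] and Fan and Shao [5].

Much less integrability is needed for the self-normalized sum
$$W_n=S_n\big/\sqrt{X_1^2+\dots+X_n^2}.$$
Shao [12] showed that a moment of order $2+\rho$, $\rho\in(0,1]$, gives the same equivalence for $0\le x=o(n^{\rho/(4+2\rho)})$. Jing, Shao and Wang [10] bounded the relative error for independent summands.

Fan, Grama, Liu and Shao [4] treated martingales whose conditional variance is almost surely close to a constant. Fan and Shao [6] weakened this assumption to an exponential tail bound. Under conditions (A1) and (A2) below, Theorem 2.1 of [6] asserts that
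$$\bigg|\ln\frac{\mathbf P(W_n\ge x)}{1-\Phi(x)}\bigg|\le c_\rho\,\mathcal E_n(x)\quad\text{uniformly for }0\le x=o\big(\min\{\gamma_n^{-1},\delta_n^{-1}\}\big),\tag{1.1}$$
where
$$\mathcal E_n(x)=x^{2+\rho}\gamma_n^\rho+x^2\delta_n+(1+x)\big(\widehat\gamma_n(x,\rho)+\delta_n|\ln\delta_n|\big),\qquad \widehat\gamma_n(x,\rho)=\frac{\gamma_n^{\rho(2-\rho)/4}}{1+x^{\rho(2+\rho)/4}}.$$
We refer throughout to the arXiv version of [6]. Its proof is deferred to a supplement, which we have not seen.

As stated, (1.1) is false: its lower half can fail when $x$ is much larger than $\delta_n^{-1/2}$. We prove (1.1) with the term $x^4\delta_n^2$ added to the lower half only, and we show that this term cannot be omitted. The other assertions of that theorem are obtained unchanged, including the range in which the ratio tends to one.

The proof in [4], the result that [6] extends, passes through a long sequence of preliminary lemmas. It proves the upper and lower bounds separately, and it controls atypical values of the normalizer with inequalities of Delyon, of de la Peña and Pang, and of von Bahr and Esseen. Our main simplification is to remove the normalizer before changing the measure. We clip the increments, bound the square root by a smooth Lipschitz function, and telescope that function along the martingale. Both bounds then become the same statement about a sum of bounded increments. No limit theorem or martingale inequality is quoted.

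Several ingredients are borrowed.

- Truncation at a level of order $1/x$ and the linearization $2\sqrt q\le1+q$ come from [10, 12].
- The conjugate measure for martingales is that of [8], used also in [4].
- Lemma 4.1 is Lindeberg's method along the remaining conditional variance, as in Bolthausen [1] and Fan [3]. See [11] for a recent variant based on the observed squares.
- Stopping and padding a martingale (Lemma 4.2) is a classical device; see [1, 9].
- Estimate (4.5) is a Bennett type bound, proved as in Freedman [7].

Section 2 states the results and Section 3 transfers them to Student's statistic. Section 4 proves the main theorem, and Section 5 constructs the counterexample.

We write $\bar\Phi=1-\Phi$ and $\varphi=\Phi'$, and we set $0/0=0$. The letter $C$ and the symbol $O(\cdot)$ involve constants that may change between occurrences. Unless stated otherwise, they depend only on $\rho$ and on the constant $c_1$ in (A1).

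## 2. Main result

Let $(X_i,\mathcal F_i)_{i\ge1}$ be square integrable martingale differences, with $\mathcal F_0$ trivial. Put
$$S_n=\sum_{i=1}^nX_i,\qquad [S]_n=\sum_{i=1}^nX_i^2,\qquad\langle S\rangle_n=\sum_{i=1}^n\mathbf E[X_i^2|\mathcal F_{i-1}],\qquad W_n=\frac{S_n}{\sqrt{[S]_n}}.$$
Let $B_n>0$ and $\delta_n,\gamma_n\in(0,\frac14]$, with $\max\{B_n^{-1},\delta_n,\gamma_n\}\to0$. The conditions of [6] are the following.

**(A1)** For all $t>0$,
$$\mathbf P\big(|\langle S\rangle_n-B_n^2|\ge tB_n^2\big)\le c_1\exp\{-t\delta_n^{-2}\}.$$

**(A2)** For some $\rho\in(0,1]$ and all $1\le i\le n$,
$$\mathbf E[|X_i|^{2+\rho}|\mathcal F_{i-1}]\le(\gamma_nB_n)^\rho\,\mathbf E[X_i^2|\mathcal F_{i-1}].$$

Define
$$\Delta_n(x)=x^{2+\rho}\gamma_n^\rho+x^2\delta_n+(1+x)\Big(\gamma_n^{\rho/2}+\delta_n\sqrt{|\ln\delta_n|}\Big).$$

**Theorem 2.1.** *Assume (A1) and (A2). There are constants $\alpha,C>0$, depending only on $\rho$ and $c_1$, such that*
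$$-C\big(\Delta_n(x)+x^4\delta_n^2\big)\le\ln\frac{\mathbf P(W_n\ge x)}{1-\Phi(x)}\le C\,\Delta_n(x)\tag{2.1}$$
*for all $x\ge0$ with $(1+x)\max\{\gamma_n,\delta_n\}\le\alpha$. In particular,*
$$\frac{\mathbf P(W_n\ge x)}{1-\Phi(x)}=1+o(1)\tag{2.2}$$
*uniformly for $0\le x=o(\min\{\gamma_n^{-\rho/(2+\rho)},\delta_n^{-1/2}\})$. The same statements hold for $\mathbf P(W_n\le-x)/\Phi(-x)$.*

**Remark 2.1.** We have $\Delta_n(x)\le3\mathcal E_n(x)$. To see this, let $\epsilon=x^{2+\rho}\gamma_n^\rho$, so that
$$\widehat\gamma_n(x,\rho)=\frac{\gamma_n^{\rho/2}}{\gamma_n^{\rho^2/4}+\epsilon^{\rho/4}}.$$
If $\epsilon\le1$, then $\gamma_n^{\rho/2}\le2\widehat\gamma_n(x,\rho)$. If $\epsilon>1$, then $x>1$ and $(1+x)\gamma_n^{\rho/2}\le2\sqrt\epsilon\le2\epsilon$.

Theorem 2.1 therefore contains the upper half of (1.1) in its whole range. It contains both halves whenever $x^4\delta_n^2=O(\mathcal E_n(x))$. This is the case for $x=O(\delta_n^{-1/2})$, and in the whole range if $\delta_n=O(\gamma_n)$.

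In general the additional term is necessary.

**Theorem 2.2.** *Let $\beta\in(\frac12,1)$. There are martingale differences with $|X_i|\le1$ that satisfy (A1) and (A2) for all large $n$ and every $\rho\in(0,1]$, and integers $n_j\to\infty$, with the following properties. The points $x_j=\delta_{n_j}^{-\beta}$ satisfy*
$$x_j\max\{\gamma_{n_j},\delta_{n_j}\}\to0,\qquad \mathcal E_{n_j}(x_j)=o\big(x_j^4\delta_{n_j}^2\big),$$
*and for all large $j$,*
$$\ln\frac{\mathbf P(W_{n_j}\ge x_j)}{1-\Phi(x_j)}\le-\frac1{18}\,x_j^4\delta_{n_j}^2.$$
*In particular, (1.1) fails for every choice of $c_\rho$.*

Theorem 2.1 also improves the Berry–Esseen bound of [6], where the rate is $\gamma_n^{\rho(2-\rho)/4}+\delta_n|\ln\delta_n|$.

**Corollary 2.1.** *Under (A1) and (A2),*
$$\sup_{x\in\mathbf R}|\mathbf P(W_n\le x)-\Phi(x)|\le C\Big(\gamma_n^{\rho/2}+\delta_n\sqrt{|\ln\delta_n|}\Big).$$

**Proof.** Let $e_n$ be the quantity in parentheses, which we may assume to be small. For $0\le x\le2\sqrt{|\ln e_n|}$, by (2.1), both tails of $W_n$ differ from $\bar\Phi(x)$ by at most $C(1+x)^4\bar\Phi(x)e_n\le Ce_n$. For larger $x$, all these tails are $O(e_n)$ by monotonicity. ∎

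## 3. Application to Student's $t$-statistic

Let $T_n$ be Student's statistic of $X_1,\dots,X_n$, that is, $T_n=W_n\sqrt{(n-1)/(n-W_n^2)}$.

**Corollary 3.1.** *Theorem 2.1 holds with $T_n$ in place of $W_n$.*

**Proof.** We have $\{T_n\ge x\}=\{W_n\ge x'\}$ with $x'=x(1+(x^2-1)/n)^{-1/2}$. By (A2) and Jensen's inequality, $\langle S\rangle_n\le n\gamma_n^2B_n^2$. Hence (A1) forces $n\gamma_n^2\ge\frac12$ when $\alpha$ is small. It follows that $x'\le2x$ and $|x'-x|\le C(1+x)^3\gamma_n^2$. By (4.1) below,
$$\big|\ln(\bar\Phi(x')/\bar\Phi(x))\big|\le C(1+x)^4\gamma_n^2\le C\Delta_n(x).$$
Now apply (2.1) at $x'$. ∎

## 4. Proof of Theorem 2.1

Fix $n$ and $x\ge0$. Since $W_n$ is scale invariant, we may take $B_n=1$. Write $\gamma=\gamma_n$, $\delta=\delta_n$ and $\mathbf E_{k-1}=\mathbf E[\,\cdot\,|\mathcal F_{k-1}]$, and put
$$v_k=\mathbf E_{k-1}X_k^2,\qquad A_k=v_1+\dots+v_k,\qquad y=\max\{1,x\},\qquad b=(y\gamma)^\rho.$$
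By (A2) and Jensen's inequality, $v_k\le\gamma^2$. The standard bound $\varphi(t)/\bar\Phi(t)\le1+|t|$ gives
$$\bar\Phi(x)\ge\frac{e^{-x^2/2}}{Cy}\ge\frac{e^{-3y^2/4}}{C},\qquad\bigg|\ln\frac{\bar\Phi(x+s)}{\bar\Phi(x)}\bigg|\le4y|s|\quad\text{for }|s|\le2y.\tag{4.1}$$

### 4.1. A normal approximation lemma

**Lemma 4.1.** *Let $N_k=\zeta_1+\dots+\zeta_k$ be a martingale, and let $0<h\le\frac12$ and $b\ge0$. Suppose that $v_k\in[0,h^3]$ are predictable, that their partial sums $A_k$ satisfy $|A_n-1|\le h^2$, and that*
$$|\mathbf E_{k-1}\zeta_k^2-v_k|\le Kbv_k,\qquad\mathbf E_{k-1}|\zeta_k|^3\le Kh^2v_k.$$
*Then, with $C$ depending only on $K$,*
$$\sup_t|\mathbf P(N_n\ge t)-\bar\Phi(t)|\le C(h+b|\ln h|).$$

**Proof.** Let $\tau_k=1+2h^2-A_k\in[h^2,2]$, and define
$$u_\pm(s,\tau)=\Phi\Big(\frac s{\sqrt\tau}\Big)\pm\frac{3h}{\sqrt\tau}\,\varphi\Big(\frac s{\sqrt\tau}\Big).$$
We have $\tau_n\le3h^2$ and $|\mathbf 1_{\{z\ge0\}}-\Phi(z)|\le\frac12e^{-z^2/2}\le\sqrt3\,\varphi(z)$. Therefore
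$$u_-(s,\tau_n)\le\mathbf 1_{\{s\ge0\}}\le u_+(s,\tau_n).\tag{4.2}$$

Both functions solve $\partial_\tau u=\frac12\partial_s^2u$. They satisfy $|\partial_s^ju|\le C\tau^{-j/2}$ for $\tau\ge h^2$ and $j=2,3,4$. Expand $u(N_k-t,\tau_k)$ in $s$ and $u(N_{k-1}-t,\tau_{k-1})$ in $\tau$, both around the $\mathcal F_{k-1}$-measurable point $(N_{k-1}-t,\tau_k)$. The terms $\frac12v_k\partial_s^2u$ cancel, and we obtain
$$\big|\mathbf E_{k-1}u(N_k-t,\tau_k)-u(N_{k-1}-t,\tau_{k-1})\big|\le Cv_k\bigg(\frac b{\tau_k}+\frac{h^2}{\tau_k^{3/2}}+\frac{v_k}{\tau_k^2}\bigg).$$
The last term is at most the preceding one, since $v_k\le h^2\sqrt{\tau_k}$. Also $\tau_{k-1}=\tau_k+v_k\le2\tau_k$, so on every path the right-hand sides sum to at most
$$C\int_{h^2}^2\Big(\frac b\tau+\frac{h^2}{\tau^{3/2}}\Big)d\tau\le C(b|\ln h|+h).$$
Finally, $u_\pm(-t,\tau_0)=\bar\Phi(t)+O(h)$ uniformly in $t$. The lemma now follows from (4.2). ∎

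### 4.2. Conditional variance close to one

**Proposition 4.1.** *There are absolute constants $\alpha_0,C>0$ with the following property. If (A2) holds with $B_n=1$, if $|A_n-1|\le\eta$ almost surely, and if $b,\eta\le\alpha_0$, then*
$$\bigg|\ln\frac{\mathbf P(W_n\ge x)}{\bar\Phi(x)}\bigg|\le C(\Gamma+y^2\eta),\qquad\text{where}\quad\Gamma=y^2b+y\gamma^{\rho/2}+y\sqrt\eta.$$

**Proof.** All constants in this proof are absolute, and $\alpha_0$ is taken small enough.

*Step 1. Removing the square root.* Let $\bar X_k$ be $X_k$ clipped to the interval $[-2/y,2/y]$. Put $\bar S=\sum_k\bar X_k$ and $\bar V=\sum_k\bar X_k^2$. We use two choices of a function $F$ and of weights $\omega_k$:
$$\begin{aligned}(-)\qquad&F(u)=\frac u2,&&\omega_k=\mathbf 1_{\{|X_k|\le2/y\}};\\[2pt](+)\qquad&F(u)=\frac u2-\frac{u^2}{1+|u|},&&\omega_k=1.\end{aligned}$$
In both cases $F$ is $C^2$, with $F(0)=0$ and $|F'|,|F''|\le2$. Set
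$$L=\bar S-xF(\bar V-1),\qquad p=\mathbf P(L\ge x,\ \omega_1=\dots=\omega_n=1),$$
and write $p_-$ and $p_+$ for the two values of $p$. We claim that
$$p_-\le\mathbf P(W_n\ge x)\le p_++\mathbf P(\bar V\ge4).\tag{4.3}$$

On the event defining $p_-$ nothing is clipped, and $S_n\ge x(1+[S]_n)/2\ge x\sqrt{[S]_n}$. This gives the first inequality.

For the second, suppose that $W_n\ge x$ and $\bar V<4$. If $x\le1$, nothing is clipped, because a clipped term would contribute $4$ to $\bar V$. If $x>1$, the Cauchy–Schwarz inequality gives
$$\bar V+\frac2x\sum_k|X_k-\bar X_k|=\sum_kX_k\bar X_k\le\sqrt{[S]_n\bar V},$$
and hence $S_n-\bar S\le x\big(\sqrt{[S]_n}-\sqrt{\bar V}\big)$. In either case $\bar S\ge x\sqrt{\bar V}$. For $q\ge0$ and the choice $(+)$,
$$\sqrt q=1+\frac{q-1}2-\frac{(q-1)^2}{2(1+\sqrt q)^2}\ge1+F(q-1).\tag{4.4}$$
Thus $L\ge x$, and (4.3) is proved.

The last term of (4.3) is small. Let $s=\frac14y^2\ln(1/b)$. Since $(e^z-1-z)/z^2$ is increasing,
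$$e^{sq}\le1+sq+\frac{q^2y^4}{16b}\qquad\text{for }0\le q\le4/y^2.$$
By (A2), $\mathbf E_{k-1}\bar X_k^4\le4bv_k/y^2$, so $\mathbf E_{k-1}e^{s\bar X_k^2}\le e^{(s+y^2/4)v_k}$. As $A_n\le2$, it follows that $\mathbf Ee^{s\bar V}\le e^{2s+y^2/2}$. By Markov's inequality and (4.1),
$$\mathbf P(\bar V\ge4)\le(eb)^{y^2/2}\le C\sqrt b\,e^{-y^2}\le C\Gamma\,\bar\Phi(x).\tag{4.5}$$

It remains to prove that, for both choices,
$$\big|\ln(p/\bar\Phi(x))\big|\le C(\Gamma+y^2\eta).\tag{4.6}$$
From now on the two choices are treated together.

*Step 2. Changing the measure.* Put $U_k=\sum_{i\le k}(\bar X_i^2-v_i)$ and
$$\xi_k=\bar X_k-x\big(F(U_k)-F(U_{k-1})\big).$$
The sum telescopes:
$$\sum_k\xi_k=\bar S-xF(\bar V-A_n)=L+O(y\eta).$$

Fix $k$ and write
$$Y=yX_k,\qquad Z=y\xi_k,\qquad w=y^2v_k,\qquad R=|Y|^{2+\rho}+bw.$$
Then $w\le b^2$, $|Z|\le10$ and $\mathbf E_{k-1}R\le2bw$. With the bounded predictable coefficient $\theta=-(x/y)F'(U_{k-1})$, we have
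$$\begin{aligned}&\omega_k=1+O(R),&&\omega_kZ=Y+\theta(Y^2-w)+O(R),\\&\omega_kZ^2=Y^2+O(R),\qquad&&|Z|^3=O(R).\end{aligned}\tag{4.7}$$
Indeed, if $|Y|>2$, every term displayed is $O(Y^2)$, and $Y^2\le R$. If $|Y|\le2$, then $\omega_k=1$. In that case, with $r=|Y|+\sqrt w\le3$, Taylor's formula gives
$$Z=Y+\theta(Y^2-w)+O(r^4)=Y+O(r^2),$$
and $r^3=O(R)$. This proves (4.7).

Both $Y$ and $\theta(Y^2-w)$ have conditional mean zero. Let $0\le\lambda\le2y$ and $\ell=\lambda/y$. Expanding $e^{\lambda\xi_k}=e^{\ell Z}$ and using (4.7), we get
$$\begin{aligned}m_k:=\mathbf E_{k-1}[\omega_ke^{\ell Z}]&=1+\tfrac12\ell^2w+O(bw),&\mathbf E_{k-1}[\omega_kZe^{\ell Z}]&=\ell w+O(bw),\\\mathbf E_{k-1}[\omega_kZ^2e^{\ell Z}]&=w+O(bw),&\mathbf E_{k-1}[\omega_k|Z|^3e^{\ell Z}]&=O(bw).\end{aligned}$$

Define a probability measure by
$$d\mathbf Q=\prod_{k=1}^n\frac{\omega_ke^{\lambda\xi_k}}{m_k}\,d\mathbf P.$$
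For bounded $\mathcal F_k$-measurable $\psi$, we have $\mathbf E^{\mathbf Q}_{k-1}\psi=\mathbf E_{k-1}[\omega_ke^{\lambda\xi_k}\psi]/m_k$. Let $\mu_k=\mathbf E^{\mathbf Q}_{k-1}\xi_k$, $\zeta_k=\xi_k-\mu_k$ and $N=\sum_k\zeta_k$. Since $m_k=1+O(w)$ and $w\le b$, the four estimates above yield
$$\ln m_k=\tfrac12\lambda^2v_k+O(y^2bv_k),\qquad\mu_k=\lambda v_k+O(ybv_k),\tag{4.8}$$
$$\mathbf E^{\mathbf Q}_{k-1}\zeta_k^2=v_k+O(bv_k),\qquad\mathbf E^{\mathbf Q}_{k-1}|\zeta_k|^3=O(bv_k/y).\tag{4.9}$$

Sum (4.8) over $k$. There is a constant $K$, independent of $\lambda$, such that with $d=Ky(b+\eta)$,
$$|L-N-\lambda|\le d,\qquad\prod_km_ke^{-\lambda\xi_k}=\exp\Big\{-\lambda N-\frac{\lambda^2}2+O(yd)\Big\}.\tag{4.10}$$
We now fix $\lambda=x+d$. This is allowed, because $d\le y$.

Next apply Lemma 4.1 under $\mathbf Q$, with $h^2=\eta+\gamma^\rho+b^2$. Its hypotheses follow from (4.9), since $b/y\le\gamma^\rho\le h^2$ and $v_k\le\gamma^2\le h^4$. Thus
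$$\sup_t|\mathbf Q(N\ge t)-\bar\Phi(t)|\le\kappa:=C(h+b|\ln h|).\tag{4.11}$$
As $b\le h$ and $h$ is small, $\kappa\le\frac1{10}$. Moreover, $|\ln h|\le y+1/(yh)$ and $b\le yh^2$. Hence
$$y\kappa\le C(yh+y^2b)\le C\Gamma.\tag{4.12}$$

*Step 3. Integrating.* By the definition of $\mathbf Q$,
$$p=\mathbf E^{\mathbf Q}\Big[\prod_km_ke^{-\lambda\xi_k};\ L\ge x\Big].$$
By (4.10), $\{N\ge0\}\subset\{L\ge x\}\subset\{N\ge-2d\}$. Therefore
$$e^{-Cyd}J(0)\le p\le e^{Cyd}J(-2d),$$
where
$$J(s)=\mathbf E^{\mathbf Q}\big[e^{-\lambda N-\lambda^2/2};\,N\ge s\big]=\int_s^\infty\lambda e^{-\lambda t-\lambda^2/2}\,\mathbf Q(s\le N<t)\,dt.$$
The corresponding Gaussian integral is
$$\int_s^\infty\lambda e^{-\lambda t-\lambda^2/2}\big(\Phi(t)-\Phi(s)\big)dt=\bar\Phi(\lambda+s).$$
So (4.11) and (4.1) give
$$J(-2d)\le\bar\Phi(x-d)+2\kappa e^{2\lambda d-\lambda^2/2}\le e^{Cyd}(1+Cy\kappa)\,\bar\Phi(x).$$

For the lower bound, note that $\Phi(10\kappa)-\Phi(0)\ge10\kappa\,\varphi(1)\ge2\kappa$. Hence $\mathbf Q(0\le N<t)\ge\Phi(t)-\Phi(10\kappa)$ for $t\ge10\kappa$, and
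$$J(0)\ge\bar\Phi(x+d+10\kappa)\ge e^{-Cy(d+\kappa)}\,\bar\Phi(x).$$
Since $yd=K(y^2b+y^2\eta)$, these bounds and (4.12) prove (4.6). ∎

### 4.3. The general case

**Lemma 4.2.** *Assume (A2) with $B_n=1$, and let $I=[a,a']\subset(0,\infty)$. On an extension of the probability space there is a finite martingale difference sequence with the following properties:*

- *it satisfies (A2) with $B_n=1$ and the same $\gamma$;*
- *its total conditional variance lies in $I$;*
- *its self-normalized sum $W^I$ equals $W_n$ on the event $\{A_n\in I\}$.*

**Proof.** Replace $X_k$ by $X_k\mathbf 1_{\{A_k\le a'\}}$. The indicator is predictable, and the new total conditional variance $A'$ is at most $a'$. Then append $m\ge a/\gamma^2$ increments $\pm\sqrt{(a-A')^+/m}$, with independent fair signs. These are bounded by $\gamma$, so (A2) persists. The total conditional variance becomes $\max\{A',a\}\in I$. On $\{A_n\in I\}$, no increment is changed and the appended ones vanish. ∎

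**Proof of Theorem 2.1.** Take
$$\eta=\delta^2(y^2+|\ln\delta|),\qquad I=[1-\eta,1+\eta],$$
and let $\Gamma$ be as in Proposition 4.1. Both $b$ and $\eta$ are small when $\alpha$ is small. Directly from the definitions,
$$\delta\le\Gamma\le C\Delta_n(x),\qquad y^2\eta\le x^4\delta^2+C\Delta_n(x).\tag{4.13}$$
By (A1),
$$|\mathbf P(W_n\ge x)-\mathbf P(W^I\ge x)|\le\mathbf P(A_n\notin I)\le c_1\delta e^{-y^2}.\tag{4.14}$$

Apply Proposition 4.1 to $W^I$. For small $\alpha$ its error bound is at most $y^2/4$, so $\mathbf P(W^I\ge x)\ge e^{-y^2}/C$ by (4.1). Then (4.14) shows that $\mathbf P(W_n\ge x)=(1+O(\delta))\,\mathbf P(W^I\ge x)$. Consequently
$$\bigg|\ln\frac{\mathbf P(W_n\ge x)}{\bar\Phi(x)}\bigg|\le C(\Gamma+y^2\eta).$$
By (4.13), this is the lower bound in (2.1). It is also the upper bound when $y^2\eta\le1$, because then $y^2\eta\le y\sqrt\eta\le\Gamma$.

Suppose finally that $y^2\eta>1$, so that $\Gamma>1$. Cover $I$ by at most $4y^2\eta\le4\Gamma^2$ intervals
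$$I_j=\big[\sigma_j^2(1-y^{-2}),\ \sigma_j^2(1+y^{-2})\big],\qquad\sigma_j^2=1-\eta+jy^{-2}\ge\tfrac12.$$
Divide the increments defining $W^{I_j}$ by $\sigma_j$, which leaves $W^{I_j}$ unchanged. Proposition 4.1 then applies with $(2\gamma,y^{-2})$ in place of $(\gamma,\eta)$. It gives $\mathbf P(W^{I_j}\ge x)\le e^{C\Gamma}\bar\Phi(x)$. Hence
$$\mathbf P(W_n\ge x)\le\sum_j\mathbf P(W^{I_j}\ge x)+c_1\delta e^{-y^2}\le\big(4\Gamma^2e^{C\Gamma}+C\delta\big)\bar\Phi(x).$$
As $\Gamma>1$, the last factor in parentheses is at most $e^{C\Gamma}$ with a larger $C$. This completes the proof of (2.1).

In the range of (2.2), both $\Delta_n(x)$ and $x^4\delta_n^2$ tend to zero uniformly. The statements for the left tail follow on replacing $X_i$ by $-X_i$. ∎

## 5. Proof of Theorem 2.2

The example is a simple random walk that takes extra steps only when it has already reached the level $x$. This event is so rare that (A1) allows a relative excess variance $x^2\delta^2/2$ on it. Being still above the level $x$ after the extra steps costs a further factor $e^{-cx^4\delta^2}$.

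*The construction.* Let $(\varepsilon_i)$ be independent fair signs, with their natural filtration. For $j\ge16$ put
$$m_j=2^j,\qquad N_j=j2^j,\qquad t_j=N_j+\sum_{16\le l<j}m_l,\qquad n_j=t_j+m_j,$$
$$d_j=(2/j)^{1/(2-2\beta)},\qquad x_j=d_j^{-\beta}.$$
Then $n_j+m_j\le t_{j+1}$, $d_j\le\frac18$ and $x_j^2d_j^2=2/j$. Define recursively $G_j=\{S_{t_j}\ge x_j\sqrt{N_j}\}$ and
$$X_i=\begin{cases}\varepsilon_i\mathbf 1_{G_j},&t_j<i\le n_j,\\\varepsilon_i\mathbf 1_{G_j^c},&n_j<i\le n_j+m_j,\\\varepsilon_i,&\text{otherwise.}\end{cases}$$
These are martingale differences with $[S]=\langle S\rangle$. Exactly $m_j$ of the increments with $t_j<i\le t_{j+1}$ vanish, and $\mathcal F_{t_j}$ determines which ones. Hence $S_{t_j}$ is distributed as a sum of $N_j$ independent signs, and
$$\langle S\rangle_{t_j}=N_j,\qquad\langle S\rangle_{n_j}=N_j+m_j\mathbf 1_{G_j}.$$
We use Hoeffding's bound $\mathbf P(\sum a_i\varepsilon_i\ge t)\le\exp\{-t^2/(2\sum a_i^2)\}$, valid for $t\ge0$. In particular, $\mathbf P(G_j)\le e^{-x_j^2/2}$.

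*The conditions.* For $t_j<n\le t_{j+1}$, the variable $\langle S\rangle_n$ takes at most two values. Both are at least $N_j$, and they differ by at most $m_j$. Let $B_n^2$ be the smaller one, and let $\gamma_n=1/B_n$. Then (A2) holds for every $\rho$, because $|X_i|\in\{0,1\}$.

Set $\delta_{n_j}=d_j$, and $\delta_n=j^{-1/2}$ for the other $n$ in this block. Since $|\langle S\rangle_n/B_n^2-1|\le1/j$, condition (A1) needs checking only for $t\le1/j$. For $n\ne n_j$ it holds trivially with $c_1=e$. For $n=n_j$, the probability in (A1) equals
$$\mathbf P(G_j)\le e^{-x_j^2/2}=\exp\{-j^{-1}d_j^{-2}\}\le\exp\{-td_j^{-2}\}.$$
Thus (A1) holds, and $\max\{B_n^{-1},\delta_n,\gamma_n\}\to0$.

*The tail probability.* On $G_j^c$ we have $W_{n_j}=S_{t_j}/\sqrt{N_j}<x_j$. Let $S'=\sum_{t_j<i\le n_j}\varepsilon_i$. Then $W_{n_j}\ge x_j$ implies
$$\frac{S_{t_j}}{\sqrt{N_j}}+\frac{S_{t_j}+S'}{\sqrt{N_j+m_j}}\ge2x_j.$$
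The left side is distributed as a weighted sum of independent signs. Its variance is $2+2r$, where $r=\sqrt{j/(j+1)}$. Therefore
$$\mathbf P(W_{n_j}\ge x_j)\le\exp\Big\{-\frac{x_j^2}{1+r}\Big\}.$$
Moreover,
$$\frac{x_j^2}{1+r}-\frac{x_j^2}2=\frac{x_j^2(1-r^2)}{2(1+r)^2}\ge\frac{x_j^2}{8(j+1)}=\frac{j\,x_j^4d_j^2}{16(j+1)}\ge\frac{x_j^4d_j^2}{17}.$$
By (4.1),
$$\ln\frac{\mathbf P(W_{n_j}\ge x_j)}{\bar\Phi(x_j)}\le-\frac{x_j^4d_j^2}{17}+\ln(Cx_j).$$
Both $x_j$ and $x_j^4d_j^2=d_j^{2-4\beta}$ grow like positive powers of $j$. So the right side is at most $-x_j^4d_j^2/18$ for large $j$.

Finally, $\gamma_{n_j}\le2^{-j/2}$ and $x_jd_j=\sqrt{2/j}$. Hence $x_j\max\{\gamma_{n_j},\delta_{n_j}\}\to0$, and
$$\mathcal E_{n_j}(x_j)=x_j^2d_j+o(1)=o\big(x_j^4d_j^2\big).$$
This proves Theorem 2.2. ∎
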